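# Robustness of mixing times beyond trees: ladders are the only obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addario-Berry and Roberts proved that the total variation mixing time is invariant, up to constants, under rough isometry for bounded degree graphs roughly isometric to trees. We prove this for all bounded degree graphs excluding some $K_{2,t}$ as a fat minor; their theorem concerns the case $t=2$. We also obtain invariance of the uniform mixing time and of Green functions. As a consequence, a minor-closed class has robust mixing times if and only if it does not contain all subdivided ladders. For bounded perturbations of conductances we prove an analogue with no assumption on degrees or weights.

## 1. Introduction

### Definitions

Chains are irreducible and lazy ($P(x,x)=1/2$), with stationary law $\pi$. They live on finite connected graphs with at least two vertices. A chain on $G$ is *$\varepsilon$-uniform* if it moves only along edges and the numbers $\pi(x)P(x,y)$, over oriented edges, agree within a factor $1/\varepsilon$.

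As in [AR], $G\simeq_r G'$ means that there is a relation $\mathcal C\subset V\times V'$, with surjective projections, such that $d_G(x,y)+1$ and $d_{G'}(x',y')+1$ agree within a factor $r$ whenever $(x,x'),(y,y')\in\mathcal C$.

Let $t_{\rm mix}$ be the total variation mixing time at level $1/4$. Let $t_{\rm stop}$ be the maximum, over starting states, of the least mean of a randomized stopping time at which the chain has law $\pi$. The uniform mixing time is
$$t_\infty=\min\{k:\ |P^k(x,y)/\pi(y)-1|\le 1/2\ \text{ for all }x,y\}\ge t_{\rm mix}.$$
Write $T_o$ for the hitting time of $o$, and $g_o(x,y)=\mathbb E_x\#\{k<T_o:X_k=y\}$ for the Green function.

A *$K$-fat $J$ minor* is a model of the graph $J$ by connected branch sets and branch paths, any two of which are at distance at least $K$ unless they are an incident set and path. A graph with no $J$ minor has no fat $J$ minor. A *subdivided ladder* is a subdivision of the Cartesian product of a path with an edge. The *$k$-fan* is a path on $k$ vertices together with an apex adjacent to all of them.

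### Previous results

Kozma [K] conjectured that mixing times of bounded degree graphs are rough isometry invariants. This was disproved by Ding and Peres [DP] for $t_{\rm mix}$ and by Hermon [H] for $t_\infty$. Both constructions contain large expanders, so they do not decide the question in any proper minor-closed class.

Apart from families such as tori, where robust upper and lower bounds happen to match, the best positive results I know are the following (see the account in [HK]).

* On weighted trees, $t_{\rm mix}$ (Peres and Sousi [PS]) and $t_\infty$ (Hermon and Peres [HP]) are robust under bounded perturbations of the conductances.
* For $\varepsilon$-uniform chains on bounded degree graphs roughly isometric to trees, $t_{\rm stop}$ is robust under rough isometry. So is $t_{\rm mix}$ if the chains are reversible (Addario-Berry and Roberts [AR, Theorem 1.1]).

### New results

**Theorem 1.** Let $t\ge2$, and let $G$ have $n$ vertices and no $K$-fat $K_{2,t}$ minor. Let $G\simeq_rG'$ via $\mathcal C$, where both graphs have maximum degree at most $\Delta$. Let $X,X'$ be $\varepsilon$-uniform chains on $G,G'$, assumed reversible if $t\ge3$. Then, with constants depending only on $t,K,r,\Delta,\varepsilon$:

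1. $t_{\rm mix}(X)\asymp t_{\rm stop}(X)\asymp t_{\rm stop}(X')\asymp t_{\rm mix}(X')$;
2. $t_\infty(X)\asymp t_\infty(X')$;
3. $g_o(x,y)+1\asymp g'_{o'}(x',y')+1$ for all $(o,o'),(x,x'),(y,y')\in\mathcal C$. Consequently $\mathbb E_xT_o+n\asymp\mathbb E'_{x'}T_{o'}+n$.

Graphs roughly isometric to trees satisfy the hypothesis with $t=2$, by (F1) below. Thus Theorem 1 contains [AR, Theorem 1.1]. Even in that case it adds uniform mixing, and $t_{\rm mix}$ for non-reversible chains. The case $t=3$ already covers bounded degree graphs roughly isometric to outerplanar graphs.

Reversibility cannot be dropped for $t\ge3$. On the $n$-cycle, a drift changes $t_{\rm stop}$ from order $n^2$ to order $n$.

**Theorem 2.** For a minor-closed class $\mathcal G$, the following are equivalent.

1. Some subdivided ladder is not in $\mathcal G$.
2. We have $t_{\rm mix}(X)\asymp_{\mathcal G,r,\Delta,\varepsilon}t_{\rm mix}(X')$ for all reversible $\varepsilon$-uniform chains $X,X'$ on graphs $G\in\mathcal G$ and $G'\simeq_rG$ of maximum degree at most $\Delta$.
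3. The ratio of the mixing times of lazy simple random walk is bounded over pairs $G\simeq_3G'$ in $\mathcal G$ of maximum degree at most $3$.

If $\mathcal G$ is closed under attaching leaves, the same equivalence holds for $t_\infty$.

In particular, both mixing times are robust for outerplanar graphs, and neither is robust for series-parallel or planar graphs.

**Theorem 3.** Let $G$ have no $k$-fan minor. Let $c,c'$ be arbitrary positive conductances on $G$ with $A^{-1}\le c'/c\le A$. Then $t_{\rm mix}$, $t_\infty$ and all values $g_o(x,y)$ of the two lazy walks agree within a factor depending only on $k$ and $A$.

Conversely, suppose a minor-closed class contains all fans and is closed under gluing two graphs at a vertex. Then neither mixing time is robust in this sense on the class, even for $A=2$.

Trees are the case $k=2$.

The idea is that, seen from any three vertices, a graph as in Theorem 1 is a bounded network of two-terminal pieces. This makes Green functions robust pointwise (§3–4), and Green functions control both mixing times (§2).

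### Results used

**(F1)** If $G$ has no $K$-fat $J$ minor and $G\simeq_rG'$, then $G'$ has no $K'$-fat $J$ minor, where $K'=K'(J,K,r)$ ([GP, Observation 2.4]; see also [NSS, 1.1]).

Call a graph *$b$-thin* if no two disjoint connected vertex sets are joined by more than $b$ edges. This property is minor-closed and excludes the $(b+1)$-fan. Connected $1$-thin graphs are trees. The *quotient* of a graph by a vertex partition has one vertex for each part, two parts being adjacent when an edge joins them.

**(F2)** (Albrechtsen, Distel and Georgakopoulos.) A graph with no $K$-fat $K_{2,t}$ minor has a partition into sets of diameter at most $R(t,K)$ whose quotient is $(t-1)$-thin. Diameters are measured in the whole graph.

Indeed, [ADG, Theorem 3.1], applied with $3K$, gives a bounded partition for which every 2-connected multigraph minor of the quotient is a $3K$-fat minor of the graph. By [ADG, Lemma 2.1], the multigraph of $t$ parallel edges is not such a fat minor.

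**(F3)** For each $j$, every sufficiently large 3-connected graph has the $j$-spoke wheel or $K_{3,j}$ as a minor [OOT]. Every 3-connected graph with a sufficiently long path has the $j$-spoke wheel as a minor (see [DM, Lemma 3.3] or [Kr, Theorem 7.1]).

**(F4)** Graphs with no $k$-fan minor have bounded treewidth [RS]. Hence, for any probability measure on the vertices, one can delete $O_k(1)$ vertices so that each remaining component has measure at most $1/2$.

**(F5)** Let $M$ be an invertible $N\times N$ matrix with off-diagonal entries $-\alpha_{ij}$ and diagonal entries $\beta_i+\sum_{j\ne i}\alpha_{ij}$, where $\alpha,\beta\ge0$. By the matrix-tree theorem [Ch], its determinant and cofactors are polynomials in $\alpha,\beta$ of degree at most $N$ with nonnegative coefficients. So changing these parameters by factors of at most $A$ changes each entry of $M^{-1}$ by a factor of at most $A^{2N}$.

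**(F6)** (Crouzeix [Cr].) For a Hilbert space operator $P$ and a polynomial $p$, we have $\|p(P)\|\le12\sup\{|p(\langle Pf,f\rangle)|:\|f\|=1\}$.

## 2. From Green functions to mixing times

This section concerns general lazy chains. Stars refer to the time reversal. Fix a state $o$ and set
$$N_S=\#\{k<T_o:X_k\in S\},\qquad h_o=\max_x\mathbb E_xT_o,$$
$$u_o=\min\{s\in\mathbb Z_{\ge1}:\ \mathbb P_x(N_S>s)\le\pi(S)/2\ \text{ for all }x,S\}.$$
Using $h_o$ at a central vertex follows [PS]. The parameter $u_o$ is a variant of the escape-time parameter of [HP].

By the Markov property, $\max_x\mathbb P_x(N_S>s)$ is submultiplicative in $s$. Thus
$$\mathbb P_x(N_S>ju_o)\le(\pi(S)/2)^j,\qquad h_o\le2u_o.\tag{1}$$
The mean return time formula gives $1/\pi(o)\le1+h_o$. Laziness gives $\mathbb P_x(N_{\{x\}}>u_o)\ge2^{-u_o}$ for $x\ne o$. Hence
$$1/\pi(o)\le2h_o,\qquad \min_x\pi(x)\ge4^{-u_o}.\tag{2}$$

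**Lemma 4.** (a) $u_o\le t_\infty+\lceil3h_o\rceil$.

(b) Suppose that deleting a set $W$ of at most $w$ vertices leaves components of stationary measure at most $1/2$. Then $\min_oh_o\lesssim_w\min(t_{\rm mix},t_{\rm stop})$.

*Proof.* (a) The expected number of visits to $S$ during $[t_\infty,T_o)$ is at most
$$\sum_{k\ge t_\infty}\mathbb P_x(T_o>k-t_\infty)\cdot\tfrac32\pi(S)\le\tfrac32h_o\pi(S).$$
Apply Markov's inequality.

(b) Let $m=\min(t_{\rm mix},t_{\rm stop})$. From every state there is a stopping time of mean $O_w(m)$ at which the law is within $1/(4w)$ of $\pi$ in total variation. Call this a round. A round ends outside any given component with probability at least $1/4$, so $\max_x\mathbb E_xT_W\lesssim_w m$.

Choose $o\in W$ with $\mathbb P_\pi(X_{T_W}=o)\ge1/w$. A round followed by a run to $W$ ends at $o$ with probability at least $3/(4w)$. Repeating this gives $h_o\lesssim_w m$. ∎

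Let $\mathcal E(f,\psi)=\langle(I-P)f,\psi\rangle_\pi$. The *sector condition* with constant $\Lambda$ is
$$|\mathcal E(f,\psi)|\le\Lambda\,\mathcal E(f,f)^{1/2}\mathcal E(\psi,\psi)^{1/2}\quad\text{for all real }f,\psi.$$
It is preserved by time reversal, and holds with $\Lambda=1$ for reversible chains.

**Lemma 5.** Under the sector condition, for every $o$,
$$t_{\rm mix}+t_{\rm stop}\lesssim_\Lambda h_o+h_o^*,\qquad t_\infty\lesssim_\Lambda u_o+u_o^*.$$

*Proof.* Take an integer $s\ge\max(h_o,h_o^*)$. Put $R=(I+s(I-P))^{-1}$. This is the transition kernel at an independent geometric time $\zeta$ with $\mathbb P(\zeta\ge k)=(s/(s+1))^k$. Norms are in $L^2(\pi)$.

*Step 1: a Poincaré inequality.* The operator $g_o$ has norm $h_o$ on $L^\infty$ and $h_o^*$ on $L^1(\pi)$, so it has norm at most $s$ on $L^2(\pi)$. Given $f$, let $f_0=f-f(o)$ and $\psi=g_of_0$. Then $\mathcal E(\psi,f_0)=\|f_0\|^2$ and $\mathcal E(\psi,\psi)=\langle f_0,\psi\rangle\le s\|f_0\|^2$. The sector condition gives
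$$\operatorname{Var}_\pi f\le\|f_0\|^2\le\Lambda^2s\,\mathcal E(f,f).$$

*Step 2: smoothing.* Let $f$ be complex, of mean zero and norm one. Put $z=\langle Pf,f\rangle$ and $a=s(1-\operatorname{Re}z)$. Step 1 gives $a\ge\Lambda^{-2}$. The sector condition gives $s|\operatorname{Im}z|\le\Lambda a$. Laziness gives $|z-\frac12|\le\frac12$, so $|z|^2\le1-a/s$.

By (F6), the norm of $R^{-1}P^{js}$ on mean-zero functions is at most
$$12\sup_{a\ge\Lambda^{-2}}(1+(1+\Lambda)a)e^{-ja/2},$$
which tends to zero as $j\to\infty$. Since $\mu P^{js}=(\mu R)(R^{-1}P^{js})$, there is $j=j(\Lambda,C)$ such that every probability measure $\mu$ satisfies
$$\|\mu R/\pi\|\le C\quad\Longrightarrow\quad\|\mu P^k/\pi-1\|\le1/8\ \text{ for all }k\ge js.\tag{3}$$

*Step 3: total variation.* We have $\pi(o)=\mathbb P_\pi(T_o\le\zeta)R(o,o)$, and Jensen's inequality gives $\mathbb P_\pi(T_o\le\zeta)\ge1/e$. Therefore
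$$\frac{R(o,y)}{\pi(y)}=\frac{R^*(y,o)}{\pi(o)}\le\frac{R(o,o)}{\pi(o)}\le e.\tag{4}$$
So (3) applies to $\mu=\delta_o$. Since $\mathbb P_x(T_o>8s)\le1/8$, we get $t_{\rm mix}\lesssim_\Lambda s$. Likewise $t^*_{\rm mix}\lesssim_\Lambda s$.

With $k=t_{\rm mix}$ and $l=t_{\rm mix}^*$, Cauchy–Schwarz gives the standard bound
$$\frac{P^{k+l}(x,y)}{\pi(y)}=\sum_v\frac{P^k(x,v)P^{*l}(y,v)}{\pi(v)}\ge\Big(\sum_v\min\{P^k(x,v),P^{*l}(y,v)\}\Big)^2\ge\frac14.$$
Hence $t_{\rm stop}\le4(k+l)$.

*Step 4: uniform mixing.* Take $s=3(u_o+u_o^*)$. Given a nonempty set $A$, let $S=\{y:R(y,A)>\pi(A)^{3/4}\}$. Markov's inequality gives $\pi(S)\le\pi(A)^{1/4}$.

Let $\sigma$ be the hitting time of $S^c\cup\{o\}$. Since $\sigma\le N_S$, (1) gives $\mathbb P_x(\sigma>s)\le\pi(A)^{3/4}$. By (4) and the definition of $S$, we have $R(X_\sigma,A)\le e\,\pi(A)^{3/4}$. As $\zeta$ is memoryless,
$$e^{-1}P^sR(x,A)\le\mathbb P_x(\zeta\ge s,\ X_\zeta\in A)\le\mathbb P_x(\sigma>s)+\mathbb E_xR(X_\sigma,A)\le(1+e)\pi(A)^{3/4}.$$
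Apply this to the level sets of $f=P^sR(x,\cdot)/\pi$. It gives $\pi(f>v)\le(11/v)^4$, so $\|f\|$ is bounded by an absolute constant.

By (3), $\max_x\|P^k(x,\cdot)/\pi-1\|\le1/8$ for some $k\lesssim_\Lambda s$. The same holds for $P^*$, and Cauchy–Schwarz gives $t_\infty\lesssim_\Lambda s$. ∎

Counting weakly increasing tuples of visit times gives Kac's moment formula: for $0<\theta<1$,
$$\mathbb E_x(1-\theta)^{-N_S}=\sum_{j\ge0}\theta^j\,(g_o\mathbf 1_S)^j\mathbf 1(x).\tag{5}$$
Here $\mathbf 1_S$ acts by multiplication. This function satisfies $\Phi=1+\theta g_o(\mathbf 1_S\Phi)$. It lies below every nonnegative *supersolution*, meaning every $\Psi\ge0$ with $\Psi\ge1+\theta g_o(\mathbf 1_S\Psi)$.

**Lemma 6.** Let $X,X'$ be chains on $V,V'$. Let $\varphi:V'\to V$ be at most $A$-to-one, and suppose that for all $x,y\in V'$,
$$\pi(\varphi y)\le A\pi'(y),\qquad g'_{o'}(x,y)\le A\big(g_o(\varphi x,\varphi y)+h_o\pi(\varphi y)\big).$$
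Then $h'_{o'}\le2A^2h_o$ and $u'_{o'}\lesssim_Au_o$.

*Proof.* Summing over $y$ gives the first claim.

Write $u=u_o$. Given a nonempty $S'\subset V'$, let $S=\varphi(S')$ and $\delta=A\pi'(S')\ge\pi(S)$. We must show that $\mathbb P'_x(N_{S'}>C_Au)\le\delta/(2A)$. Fix an absolute $\delta_0\le1/4$ such that $4\delta^{1/2}\log(1/\delta)\le1$ for $\delta\le\delta_0$. If $\delta>\delta_0$, Markov's inequality and $h'_{o'}\le4A^2u$ suffice.

Otherwise define $\theta$ by $(1-\theta)^u=\delta^{1/2}$. By (2), $\theta\le1/2$, so
$$\tfrac14\log(1/\delta)\le\theta u\le\tfrac12\log(1/\delta).$$
Let $\Phi$ be the function in (5). By (1),
$$\Phi\le\sum_{j\ge0}\delta^j\delta^{-(j+1)/2}\le2\delta^{-1/2}.$$
Thus $2\theta h_o\,\pi(\mathbf 1_S\Phi)\le8\theta u\delta^{1/2}\le1$. With $\theta'=\theta/A^2$ and $\Psi=2\Phi\circ\varphi$, we obtain
$$1+\theta'g'_{o'}(\mathbf 1_{S'}\Psi)\le1+2(\Phi\circ\varphi-1)+2\theta h_o\,\pi(\mathbf 1_S\Phi)\le\Psi.$$
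So $\mathbb E'_x(1-\theta')^{-N_{S'}}\le4\delta^{-1/2}$, and
$$\mathbb P'_x(N_{S'}>Cu)\le4\delta^{-1/2+C/(4A^2)}.$$
This is at most $\delta/(2A)$ once $C$ is large in terms of $A$. ∎

## 3. A skeleton lemma

Let $H$ be connected. Call $Z\subset V(H)$ a *skeleton* if every component of $H-Z$ has at most two neighbours in $Z$. Its *torso* $H_Z$ is $H[Z]$ with an edge $zz'$ added whenever some component has neighbourhood $\{z,z'\}$. The torso is a minor of $H$.

**Lemma 7.** Every set $S$ of at most three vertices lies in a skeleton $Z$ with the following properties.

(a) If $H$ is $b$-thin, then $|Z|=O_b(1)$.

(b) If $H$ has no $k$-fan minor, then all paths in $H_Z$ have length $O_k(1)$.

*Proof.* We may assume $|V(H)|>3$ and $|S|=3$. Choose a smallest skeleton $Z\supset S$; one exists because $V(H)$ is a skeleton. We may assume $|Z|\ge4$. Let $H^+$ be $H_Z$ with $S$ completed to a triangle.

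We claim that $H^+$ is 3-connected. Suppose a set $T$ of at most two vertices disconnects it. Since $S$ is a clique, some component $Y$ of $H^+-T$ misses $S$. Every component of $H-Z$ adjacent to $Y$ has all its neighbours in $Y\cup T$. So each component of $H-(Z\setminus Y)$ either is a component of $H-Z$ or has all its neighbours in $T$. Then $Z\setminus Y$ is a smaller skeleton, a contradiction.

(a) If $H^+$ has a $j$-spoke wheel or $K_{3,j}$ as a minor, it has two disjoint connected sets joined by at least $j$ edges. Deleting the at most three added edges splits each set into at most four connected pieces. As $H_Z$ is $b$-thin, $j-3\le16b$. Apply (F3).

(b) Suppose $H^+$ contains a model of the $j$-spoke wheel. Delete the added edges. For each deleted edge that meets a rim branch set, discard one such set. An arc of at least $(j-3)/3$ consecutive rim sets survives. The hub splits into at most four pieces, one of which is adjacent to at least $(j-3)/12$ sets of this arc. This gives a fan minor of $H_Z$, so $(j-3)/12<k$. Apply (F3). ∎

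## 4. Proof of Theorem 1

### Comparing Green functions on one graph

Let $\Gamma$ be connected with maximum degree at most $D$. Suppose it has a partition $(V_z)_{z\in V(H)}$ into sets of diameter at most $D$, with $b$-thin quotient $H$. In this subsection constants depend only on $b$ and $D$.

Call rates $q(v,w)\in[0,D]$ on the oriented edges of $\Gamma$ *admissible* if:

* $q(v):=\sum_wq(v,w)=\sum_wq(w,v)$ for every $v$;
* for every oriented edge $(v,w)$ there is a path from $v$ to $w$ of length at most $D$ whose rates are all at least $1/D$;
* $q$ is symmetric, or $H$ is a tree.

Put $\mathcal E_q(f,\psi)=\sum_{v,w}q(v,w)(f(v)-f(w))\psi(v)$. Comparison along the short paths gives
$$\mathcal E_q(f,f)=\tfrac12\sum_{v,w}q(v,w)(f(v)-f(w))^2\asymp\sum_{vw\in E(\Gamma)}(f(v)-f(w))^2.\tag{6}$$

**Lemma 8.** The form $\mathcal E_q$ satisfies the sector condition with a bounded constant.

*Proof.* Only the case where $H$ is a tree needs proof. Let $\omega(v,w)=q(v,w)-q(w,v)$. It suffices to bound $\sum\omega(v,w)\psi(v)f(w)$.

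The rows and columns of $\omega$ sum to zero. Its sum over each block $V_z\times V_{z'}$ also vanishes: use antisymmetry if $z=z'$, and otherwise the fact that each edge of $H$ is a cut. Let $\bar f,\bar\psi$ be constant on each part and agree with $f,\psi$ at one vertex of that part. Then $\sum\omega(v,w)\bar\psi(v)\bar f(w)=0$, so
$$\sum\omega(v,w)\psi(v)f(w)=\sum\omega(v,w)\Big[(\psi-\bar\psi)(v)\big(f(w)-f(v)\big)+\big(\bar\psi(v)-\bar\psi(w)\big)(f-\bar f)(w)\Big].$$
Each factor in the bracket is an increment of $f$ or $\psi$ between two vertices at bounded distance from $v$. Cauchy–Schwarz, the degree bound and (6) finish the proof. ∎

Fix a vertex $o$. Run the continuous-time chain with rates $q$, killed at rate $1$ while at $o$. Let $\gamma_q(x,y)$ be the expected total time spent at $y$, starting from $x$. The forward and backward equations are
$$(q(y)+\mathbf 1_{y=o})\gamma_q(x,y)=\mathbf 1_{x=y}+\sum_v\gamma_q(x,v)q(v,y),$$
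$$(q(x)+\mathbf 1_{x=o})\gamma_q(x,y)=\mathbf 1_{x=y}+\sum_vq(x,v)\gamma_q(v,y).$$
The first shows that $\gamma_q(o,\cdot)\equiv1$. Used along the short paths, they also give a local Harnack inequality:

**(H)** Moving $x$ or $y$ a bounded distance changes $\gamma_q(x,y)$ by a bounded factor.

**Proposition 9.** If $q,q'$ are admissible, then $\gamma_q(x,y)\asymp\gamma_{q'}(x,y)$ for all $x,y$.

*Proof.* By Lemma 7(a), choose a skeleton $Z$ of $H$ of bounded size such that $W=\bigcup_{z\in Z}V_z$ contains $x,y,o$. Link two parts of $W$ if their distance in $\Gamma$ is at most $D$. Call the union of the parts in a component of this relation a *cluster*. There are boundedly many clusters, each of bounded diameter.

For $A,B\subset W$, use the unkilled chain to define
$$a_q(A,B)=\sum_{v\in A}\sum_wq(v,w)\,\mathbb P_w(\text{the first visit to }W\text{ is in }B).$$

*Step 1: rates between distinct clusters are comparable for $q$ and $q'$.* It suffices to treat $a_q(V_z,V_{z'})$ when $d_\Gamma(V_z,V_{z'})>D$. Let $U$ be the union of the parts lying in components of $H-Z$ with neighbourhood $\{z,z'\}$. All neighbours of $U$ outside $U$ lie in $V_z\cup V_{z'}$. Since $Z$ is a skeleton, only excursions through $U$ contribute. If $U$ is empty, both rates vanish, so assume it is not. Let $\mathcal F$ be the set of functions equal to $1$ on $V_z$ and $0$ on $V_{z'}$.

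Suppose first that $H$ is a tree. Then every path from $V_z$ to $V_{z'}$ last leaves $V_z$ through $U$. Put $e(v)=\mathbb P_v(T_{V_z}<T_{V_{z'}})$, so $e\in\mathcal F$. Since $e$ is harmonic off $V_z\cup V_{z'}$,
$$a_q(V_z,V_{z'})=\sum_{v\in V_z}\sum_wq(v,w)(1-e(w))=\mathcal E_q(e,f)\quad\text{for all }f\in\mathcal F.$$
Taking $f=e$ and then using Lemma 8, as in [GL], gives $a_q(V_z,V_{z'})\asymp\min_{\mathcal F}\mathcal E_q(f,f)$. By (6), this is independent of $q$ up to constants.

Otherwise $q,q'$ are symmetric, and the Dirichlet principle gives
$$a_q(V_z,V_{z'})=\min_{f\in\mathcal F}\ \sum_{vw\text{ meeting }U}q(v,w)(f(v)-f(w))^2.$$
We claim that this sum is comparable to the same sum with unit rates. One direction follows from $q\le D$.

For the other, take an edge $vw$ with $v\in U$, and its short path. Each maximal stretch of this path outside $U$ begins and ends in $V_z\cup V_{z'}$. Its two ends are within distance $D$, so they lie in the same one of these sets and have the same $f$-value. Hence $f(v)-f(w)$ is the sum of the increments along those edges of the path that meet $U$. Each edge lies on boundedly many short paths, so Cauchy–Schwarz proves the claim.

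*Step 2: reduction to a bounded matrix.* Write $\nu=\gamma_q(x,\cdot)$. Choose a representative $v_\kappa$ of each cluster $\kappa$, with $y$ representing its own cluster. For $\kappa\ne\kappa'$ set
$$\alpha(\kappa,\kappa')=\sum_{v\in\kappa}\frac{\nu(v)}{\nu(v_\kappa)}a_q(\{v\},\kappa'),\qquad\beta(\kappa)=\frac{\nu(o)}{\nu(v_\kappa)}\mathbf 1_{o\in\kappa}.$$
By (H), $\alpha(\kappa,\kappa')\asymp a_q(\kappa,\kappa')$ and $\beta(\kappa)\asymp\mathbf 1_{o\in\kappa}$.

Watch the killed chain only on $W$. The expected number of transitions from $\kappa$ to $\kappa'$ is $\nu(v_\kappa)\alpha(\kappa,\kappa')$. Equating departures from $\kappa$ with arrivals gives
$$\nu(v_\kappa)\Big(\beta(\kappa)+\sum_{\kappa'\ne\kappa}\alpha(\kappa,\kappa')\Big)=\mathbf 1_{x\in\kappa}+\sum_{\kappa'\ne\kappa}\nu(v_{\kappa'})\alpha(\kappa',\kappa).$$
Let $M$ be the matrix built from $\alpha,\beta$ as in (F5). It is invertible, since the rates $\alpha$ are irreducible and $\beta\not\equiv0$. The last display says that $\gamma_q(x,y)$ is the entry of $M^{-1}$ indexed by the clusters of $x$ and $y$. By Step 1, the parameters for $q$ and $q'$ are comparable. Apply (F5). ∎

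### Completion of the proof

Let $n'=|V'|$. The hypotheses give $n\asymp n'$, $\pi(v)\asymp1/n$, and $\pi(v)P(v,w)\asymp1/n$ on edges, and likewise for $X'$.

Form $\Gamma$ from the disjoint union of $G$ and $G'$ by adding the pairs in $\mathcal C$ as edges. Its degree is bounded. Fix $(o,o')\in\mathcal C$. Choose maps $\varphi:V'\to V$ and $\chi:V\to V'$ that send each vertex to a corresponding one, with $\chi(o)=o'$.

Extended by the identity on $V$, the map $\varphi$ moves each vertex of $\Gamma$ by at most one. It sends neighbours to vertices at $G$-distance at most $2r$. So $\Gamma$ is roughly isometric to $G$, with bounded constant. By (F1) and (F2), $\Gamma$ has a partition into sets of bounded diameter whose quotient $H$ is $(t-1)$-thin. If $t=2$, then $H$ is a tree.

Set $q(v,w)=n\pi(v)P(v,w)$ on the edges of $G$. Put rate $1$ in both directions on each edge $\{v',\varphi(v')\}$, and rate $0$ elsewhere. Define $q'$ in the same way from $X'$ and $\chi$. Both are admissible for a bounded $D$.

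For $q$, the vertices of $V'$ are pendant leaves and do not affect occupation times in $V$. The symmetric statement holds for $q'$. Splitting at the first visit to $o$, respectively $o'$, gives
$$\gamma_q(x,y)=\frac{g_o(x,y)}{n\pi(y)}+1,\qquad\gamma_{q'}(x',y')=\frac{g'_{o'}(x',y')}{n'\pi'(y')}+\gamma_{q'}(o',y').$$
By (H), $\gamma_{q'}(o',y')\asymp\gamma_{q'}(o,y')=1$ and $\gamma_{q'}(x',y')\asymp\gamma_{q'}(x,y)$. Proposition 9 now gives the Green function comparison in part 3. Summing over $(y,y')\in\mathcal C$ gives the hitting time comparison.

Both chains satisfy a bounded sector condition. For $t\ge3$ they are reversible. For $t=2$, apply (F1), (F2) and Lemma 8 to $G$ and $G'$ themselves.

Apply (F4) to $H$ with weights $\pi(V_z\cap V)$. The parts have bounded size, so Lemma 4(b) applies to $X$. Choose $o$ minimizing $h_o$, and a corresponding $o'$. Lemma 4 gives
$$h_o\lesssim\min\{t_{\rm mix}(X),t_{\rm stop}(X)\},\qquad u_o\lesssim t_\infty(X).$$
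By (2), $h_o\pi(v)\gtrsim1$ for all $v$. Hence part 3 supplies the hypothesis of Lemma 6, both for $X'$ and for its time reversal, which is also $\varepsilon$-uniform. Lemmas 5 and 6 give
$$t_{\rm mix}(X')+t_{\rm stop}(X')\lesssim h_o,\qquad t_\infty(X')\lesssim u_o.$$
By (F1) we may exchange $X$ and $X'$. This proves parts 1 and 2. ∎

## 5. The positive parts of Theorems 2 and 3

**Theorem 2, (1)⇒(2).** Fix a subdivided ladder not in $\mathcal G$. There are $j,K$ such that it is a minor of every subdivided ladder with $j$ rungs, each of length at least $K$. By Theorem 1, it suffices to show that a graph of maximum degree at most $\Delta$ with a $K$-fat $K_{2,t}$ minor contains such a ladder, once $t$ is large in terms of $j$ and $\Delta$.

The fat minor gives disjoint connected sets $A,B$ and $t$ disjoint $A$–$B$ paths of length at least $K$.

A tree of bounded degree with many marked vertices contains a large *comb*: a path, called the spine, together with many disjoint, possibly trivial, paths from it to marked vertices. To see this, take the subtree spanned by the marked vertices and suppress its unmarked vertices of degree two. The result is large and has bounded degree, so it has a long path. Each interior vertex of that path is marked or has a side branch leading to a marked vertex.

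Apply this to a spanning tree of $A$, marking the ends of the $t$ paths. Apply it again in $B$, marking only the ends of the paths just selected. By the Erdős–Szekeres theorem, $j$ of the remaining paths reach the two spines in the same or in opposite orders. They form the required ladder. ∎

The same argument applies to $t_\infty$. The implication (2)⇒(3) is immediate.

**Theorem 3, first assertion.** Write $c(y)$ for the total conductance at $y$. Recall that
$$g_o(x,y)=2c(y)\,v_x(y),\tag{7}$$
where $v_x$ is the potential of the unit current from $x$ to $o$, with $v_x(o)=0$.

Let $S=\{x,y,o\}$ and take $Z$ from Lemma 7(b). Delete each component of $G-Z$ that has one neighbour. Replace each component with two neighbours by an edge of the same effective conductance, and merge parallel edges. Potentials on $Z$ are unchanged. By Rayleigh monotonicity, the two resulting networks on $G_Z$ still agree within a factor $A$.

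A depth-first search forest of $G_Z-S$ has height $O_k(1)$, and every edge of $G_Z-S$ joins a vertex to one of its ancestors. So the vertices of greatest depth are pairwise non-adjacent. Eliminate them all by star–mesh transformations: removing $v$ adds conductance $c(v,a)c(v,b)/c(v)$ between each two neighbours $a,b$.

This preserves the remaining potentials and at most cubes the comparison constant. It also preserves the ancestor property, because each neighbour of $v$ is an ancestor of $v$ or lies in $S$. After $O_k(1)$ rounds only $S$ remains. By (F5) and (7), $g_o(x,y)\asymp_{k,A}g'_o(x,y)$.

The stationary laws agree within a factor $A^2$. The mixing time comparisons now follow from (F4) and Lemmas 4–6, as in §4, with $\varphi$ the identity. ∎

## 6. Counterexamples

As in [DP], we use a bounded perturbation to change hitting probabilities by an unbounded factor. Here a fan replaces their binary tree. Spreading the delay over many scales, in order to control $t_\infty$, is an idea from [K] and [H]. All implicit constants in this section are absolute.

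### A fan

Take a path $w_0,\dots,w_m$ of unit resistances. Join each $w_j$ to a grounded apex by a resistance $\rho\in\{1,2\}$. Let $p_\rho$ be the potential at $w_m$ when a unit current enters at $w_0$.

By Kirchhoff's law, the potential at $w_{m-j}$ is $p_\rho f_j$, where
$$f_j=\frac{\lambda^{j+1}+\lambda^{-j}}{\lambda+1},\qquad\lambda+\lambda^{-1}=2+\frac1\rho,\qquad\lambda>1.$$
The total current is $p_\rho\sum_{j=0}^mf_j/\rho=1$. Therefore
$$p_1\asymp\Big(\frac{3+\sqrt5}2\Big)^{-m},\qquad p_2\asymp2^{-m},\qquad p_2/p_1\to\infty.\tag{8}$$

### The construction

Fix $m$ large, so that $p_1\le p_2\le1$. Choose an integer $B\ge\max(4,m,1/p_1)$, then $N$ with $p_1\log N\ge\log B$. Finally take an integer $L$ sufficiently large in terms of $m,B,N$. Set $\ell_i=B^iL$ and $\tau=B^{4N}L^2$. For $1\le i\le N$ set
$$s_i=\lceil B^{2N-i}/\sqrt i\,\rceil\ge B,\qquad M_i=s_i^2\ell_i,\qquad\text{so that}\quad\ell_iM_i\asymp\tau/i.$$

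The *basic ladder* of index $i$ has an upper rail through $w_0,\dots,w_m$, with consecutive ones joined by paths of length $\ell_i$. Its lower rail is a path on $m+1$ vertices. A rung of length $\rho\ell_i$ joins $w_j$ to the $j$th lower vertex. We define three versions of a gadget $J_i$, each with a designated *heavy part*.

* **(A)** Extend both rails of the basic ladder past the last rung by $s_i-1$ edges. Replace the last rung by $s_i$ consecutive *long rungs*, each of length $\rho s_i\ell_i$. Their interiors form the heavy part.
* **(B)** In the basic ladder, join $w_m$ to the root of a binary tree with $M_i$ vertices and depth at most $\log_2M_i$. This tree is the heavy part.
* **(C)** Take the weighted fan itself, with resistances multiplied by $\ell_i$. Attach a leaf to $w_m$ by an edge of conductance $M_i$. The two ends of this edge form the heavy part.

The *entrance* of $J_i$ is $w_0$. Its *exit* is the last vertex of the lower rail, or the apex in (C). Using unit edges, join the exit of $J_i$ to the entrance of $J_{i-1}$ for $i\ge2$, and join the exit of $J_1$ to a new vertex $o$. Let $G_\rho$ consist of two copies of this graph glued at $o$.

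In (A) and (B), $G_\rho$ is unweighted and has maximum degree $3$. The graph $G_2$ arises from $G_1$ by subdividing every rung edge once, so $G_1\simeq_3G_2$.

In (A), $G_\rho$ is a subgraph of a subdivided ladder, as one sees by drawing alternate gadgets upside down. In (B), it arises from such a subgraph by repeatedly attaching leaves. In (C), $G_1$ and $G_2$ are weightings, within a factor $2$, of one graph whose blocks are fans and edges.

By (8), the next proposition therefore proves all remaining assertions of Theorems 2 and 3.

**Proposition 10.** In all three versions, $t_{\rm mix}(G_\rho)\asymp p_\rho\tau\log N$. In (B) and (C), also $t_\infty(G_\rho)\asymp p_\rho\tau\log N$.

*Proof.* Write $p=p_\rho$. The volume of a set is the sum of its weighted degrees. The heavy part of $J_j$ has volume $\asymp M_j$. The rest of $J_j$ has volume $O(m\ell_j)=O(pM_j)$. The whole graph has volume $O(M_1)$.

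The resistance from a vertex of $J_j$ to $o$ is $O(\ell_j)$, except inside long rungs, where it is $O(s_j\ell_j)$. This resistance bounds the value of any $v_x$ at that vertex.

*Green function estimates.* We claim that for $x\in J_i$, and $J_j$ in the same copy,
$$g_o(x,J_j)\asymp p\tau/j\quad(j<i),\qquad g_o(x,J_j)\lesssim B^{i-j}\tau/i\quad(j\ge i).\tag{9}$$
We use (7) throughout.

If $j<i$, the whole unit current crosses $J_j$ from entrance to exit. Replace long paths by single resistors, divide resistances by $\ell_j$, and let $L\to\infty$. The remaining unit rail edges, whose number is fixed, contract. Up to pendant parts and merging parallel edges, the limit is the fan above. Potentials converge, by Kirchhoff's spanning tree formula. So $v_x(w_m)$ exceeds the exit potential by $(p+o(1))\ell_j$.

The exit potential is $O(\ell_{j-1})=O(p\ell_j)$. Thus $v_x$ has average of order $p\ell_j$ on the heavy part; in (A) we use that it is linear along each long rung. On the rest of $J_j$ it is $O(\ell_j)$. This gives the first estimate.

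If $j>i$, then $v_x$ is constant on $J_j$, equal to its value $O(\ell_i)$ at the entrance of $J_i$. The contribution is $O(\ell_iM_j)=O(B^{i-j}\tau/i)$.

If $j=i$, then $v_x=O(\ell_i)$ on $J_i$, except possibly on a long rung containing $x$. That rung contributes $O(s_i^2\ell_i^2)=O(\tau/i)$. This proves (9).

*Total variation.* Summing (9) and using $p\log N\ge1$ gives $h_o\asymp p\tau\log N$. For any other vertex $o'$, a walk from the opposite copy must visit $o$ first, so $h_{o'}\ge h_o$. Lemma 4(b) with $W=\{o\}$, together with Lemma 5, gives $t_{\rm mix}\asymp h_o$.

*Uniform mixing in (B) and (C).* By Lemma 5 it suffices to show $u_o\lesssim p\tau\log N$. Let $s=\lceil Cp\tau\log N\rceil$, where $C$ is a large absolute constant. Given a nonempty $S$, put $\delta=\pi(S)$ and choose $k\ge0$ with $B^k\le\delta^{-1/2}<B^{k+1}$. Let $U$ be the union of the gadgets of index greater than $k$.

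Outside $U$ the resistance to $o$ is $O(\ell_k)$. Hence $\mathbb E_xN_{S\setminus U}\lesssim\ell_k\delta M_1\lesssim\delta^{1/2}\tau$, and
$$\mathbb P_x(N_{S\setminus U}>s)\le\delta^{1/2}/4.\tag{10}$$

Suppose $U$ is nonempty. Let $C_0$ be a common constant for the upper bounds in (9), and put $\theta=(k+1)/(4C_0\tau)<1$. Define $\Psi=\Psi_j$ on both copies of $J_j$, for $j>k$, by
$$\Psi_{k+1}=2,\qquad\Psi_{j+1}=(1+2C_0\theta p\tau/j)\Psi_j\le2\Psi_j.$$
For $x\in J_i$ with $i>k$, the terms with $j<i$ telescope, and (9) gives
$$1+\theta g_o(\mathbf 1_U\Psi)(x)\le1+\frac{\Psi_i-2}2+\frac{C_0\theta\tau}{i}\,\Psi_i\sum_{l\ge0}(2/B)^l\le\Psi_i.$$
So $\Psi$ is a supersolution on $U$. By (5),
$$\mathbb E_xe^{\theta N_U}\le\max\Psi\le2\exp\big(O(\theta p\tau\log N)\big)$$
for $x\in U$, and hence for all $x$ by the Markov property. Since $\theta p\tau\log N\gtrsim(k+1)\log B$, a large enough $C$ gives
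$$\mathbb P_x(N_U>s)\le2B^{-3(k+1)}\le\delta^{1/2}/4.$$
This bound is trivial if $U$ is empty.

With (10), we get $\mathbb P_x(N_S>2s)\le\delta^{1/2}/2$ for every $x$. Submultiplicativity gives $\mathbb P_x(N_S>4s)\le\delta/4$. Therefore $u_o\le4s$. ∎
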